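\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\MinVol}{\operatorname{MinVol}}
\newcommand{\sat}{\operatorname{sat}}

\title{Odd-dimensional exotic spheres have zero minimal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every homotopy sphere of odd dimension carries a polarized $\T$-structure, so that its minimal volume is zero. The same holds for every closed simply connected $5$-manifold, which answers a question of Paternain and Petean. It also holds for every Stein fillable manifold of dimension at least five, and in particular for every closed simply connected $7$-manifold with torsion free $\pi_2$. We start from the boundary of a neighborhood of several crossing submanifolds of codimension two, which carries commuting circle actions, and simplify it by fiberwise surgery. The main step is a surgery theorem for polarized $\T$-structures in the middle dimension.
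\end{abstract}

\tableofcontents

\section{Introduction}

Many closed manifolds have metrics of bounded curvature and arbitrarily small volume. This happens for: i) manifolds with a circle action without fixed points; ii) graph manifolds of dimension three; iii) boundaries of regular neighborhoods of compact normal crossing divisors. In Gromov's terms \cite{Gr} these manifolds have zero {\it minimal volume}, where
$$\MinVol(M)=\inf\{\operatorname{Vol}(M,g)\,:\,|\sec_g|\le 1\}.$$
The reason is the same in the three cases. The manifold is covered by circle actions that commute on the overlaps, and by the theory of Cheeger and Gromov \cite{CG} one can shrink the orbits of such a {\it polarized $\T$-structure}.

The classical obstructions to $\MinVol(M)=0$ come from real characteristic numbers and from the fundamental group. They say nothing when $M$ is simply connected and of odd dimension. Paternain and Petean \cite{PP1,PP2} raised the possibility that all such manifolds have polarized structures, and hence zero minimal volume. Two cases stand out as tests. The first is dimension five. In \cite[Theorem C]{PP1} they treat connected sums of spin manifolds, $SU(3)/SO(3)$ and the non-trivial $S^3$-bundle over $S^2$, and they leave open the remaining non-spin manifolds.

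The second test is given by the exotic spheres, where only the smooth structure could be an obstacle. Those that bound parallelizable manifolds are Brieskorn links \cite{Br}, so they have circle actions without fixed points. Bauer and Quigley \cite{BQ} recently found free circle actions on further infinite families. According to \cite{PP2}, C.~Z.~Tan proved that the minimal volume vanishes for a large class of highly connected manifolds, including certain exotic spheres that do not bound spin manifolds. For a general exotic sphere, even the existence of a non-trivial circle action is an old question of Hsiang and Hsiang (see \cite{BQ}).

Here we settle both cases: {\it all odd-dimensional homotopy spheres and all closed simply connected $5$-manifolds have polarized $\T$-structures} (Theorem~\ref{main}). We obtain the same conclusion, with no restriction on the fundamental group, for the boundary of any compact $(2m+2)$-manifold, $m\ge2$, built with handles of index at most $m+1$. We know Tan's work only through \cite{PP2}, and it may contain some of our highly connected cases. The question for arbitrary simply connected manifolds of odd dimension is not settled here.

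The plan of the proof has a parallel in the work of Sc\'ardua and Seade on Bott-Morse foliations \cite{SS}. They begin in the {\it basin} of a center, where the leaves are sphere bundles over the center. They reach the leaves outside by fiberwise Milnor-Wallace surgery at the saddles, and they change the foliation by replacing it inside suitable regions. We borrow their terminology, though none of their theorems. Around a center of codimension two the leaves are circle bundles, so they collapse. If several such centers are allowed to cross, the boundary $N$ of their common basin has one circle action for each center. We look for a null-bordism of $M$ with centers such that all the saddles between $N$ and $M$ have middle index. We then carry the circle actions across these saddles by replacing them in an invariant region.

Let $\dim M=2m+1$. Sections \ref{sec:nbhd} and \ref{sec:surgery} deal with the saddles. An attaching sphere $S^m\subset N$ is usually not invariant, and it meets some orbits twice. We show that if there are at most $m-1$ circles, then they can be traded, near the saturation of the sphere, for a rotation of its normal bundle. Surgery is then possible (Theorem \ref{surgery}). This extends the device used by Soma and Gromov for connected sums (see \cite[Appendix 2]{Gr} and \cite[\S5]{PP1}).

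In Section \ref{sec:basins} we construct the centers by blowing up and adjust their topology by fiberwise surgery. The outcome is a bordism criterion (Theorem \ref{criterion}), in the manner of Kreck's modified surgery \cite{Kr} and of its use for Stein fillings by Bowden, Crowley and Stipsicz \cite{BCS}. In Section \ref{sec:framed} we use the $e$-invariant to show that $m-1$ centers suffice for every homotopy sphere.

\section{Definitions and examples}

Manifolds and actions are smooth, $m\ge 2$ and $n=2m+1$. The symbol $\cong_s$ denotes stable isomorphism of real vector bundles. A map is {\it $k$-connected} if its homotopy fibers are $(k-1)$-connected.

\begin{Definition}[Polarized $\T$-structure]
A {\it polarized $\T$-structure} on a manifold is a finite cover by open sets, the {\it charts}, each with a locally free action of a torus of positive dimension, such that:
\begin{itemize}
\item[(i)] the intersection of two charts is invariant under both actions, and these commute there;
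\item[(ii)] on each intersection of charts, the orbits of the combined action have constant dimension.
\end{itemize}
\end{Definition}

All the charts we construct carry free circle actions.

\begin{Theorem}[Cheeger-Gromov \cite{CG,Gr}; see also {\cite[Proposition 2.1]{PP1}}]\label{CG}
A closed manifold with a polarized $\T$-structure has zero minimal volume.
\end{Theorem}

\begin{Remark}\label{delete}
Call a set {\it invariant} if its intersection with each chart is invariant under the action of that chart. The closure of an invariant set is invariant. If a closed invariant set is deleted from some of the charts, then (i) and (ii) persist. Only the covering property has to be checked.
\end{Remark}

Given a map $x=(x_1,\dots,x_r)\colon N\to\R^r$ and $\delta>0$, we put
$$N_i=\{x_i=\min\nolimits_j x_j\},\qquad U_i^\delta=\{x_i<\min\nolimits_j x_j+\delta\},$$
$$I(q)=\{i: q\in N_i\},\qquad I_\delta(q)=\{i:q\in U_i^\delta\}.$$
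For $\emptyset\neq I\subset\{1,\dots,r\}$ let $w_I\colon N\to\R^{|I|-1}$ have as components the differences $x_i-x_{\min I}$, where $i\in I$ and $i\ne\min I$.

\begin{Definition}[Colored manifold]
A closed manifold $N$ is {\it $r$-colored} if it is given a map $x\colon N\to \R^r$, a number $\delta_0>0$ and circle actions $\rho_i$ on the sets $U_i^{\delta_0}$ that preserve $x$, with the following property. On each intersection $\bigcap_{i\in I}U_i^{\delta_0}$ the map $w_I$ is a submersion, and the $\rho_i$, $i\in I$, commute and define a free action of the torus $T^I$. We denote by $K_i$ the vector field generating $\rho_i$.
\end{Definition}

For $\delta\le\delta_0$ the sets $U_i^\delta$ are the charts of a polarized $\T$-structure. The {\it saturation} of $A\subset N$ is
$$\sat_\delta(A)=\bigcup_{q\in A}T^{I_\delta(q)}q .$$
It is open if $A$ is open. We often use the following fact: if $q$ is close to $a$ and $\delta$ is small, then $I_\delta(q)$ is contained in $I(a)$ and is determined by $w_{I(a)}(q)$.

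\subsection{Examples}

\begin{Example}
A principal circle bundle over a closed manifold is $1$-colored. The unit sphere of a sum $V_1\oplus\dots\oplus V_r$ of hermitian spaces is $r$-colored: take $x_i=-|z_i|^2$, $\delta_0<1/r$, and let $\rho_i$ rotate $V_i$.
\end{Example}

\begin{Example}\label{model}
Let $R=S^1\times\{\zeta\in\R^m:|\zeta|<1\}$, and let $\sigma$ be the rotation of the factor $S^1$. Let $B\subset\{|\zeta|<1/4\}$ be a small round open ball centered at a point $b$ of the core. Surgery on $S^m\times\{b\}\subset S^m\times R$, with the product framing, gives
$$Q=\big(S^m\times(R\setminus\{b\})\big)\cup\big(\mathring D^{m+1}\times S^m\big).$$
Here $(a,t\omega)\in S^m\times (B\setminus\{b\})$ is identified with $(ta,\omega)$, where $0<t<1$ and $\omega\in S^m$. We complete the chart $(\{|\zeta|>1/2\},\sigma)$ to a polarized $\T$-structure on $Q$.

If $m$ is odd, we take the two pieces of $Q$ as further charts, each with the Hopf action on its factor $S^m$. On the overlap $S^m\times(0,1)\times S^m$ they act on different factors.

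If $m$ is even, complex multiplication on $\zeta\in\C^{m/2}$ extends to a circle action $h$ on $Q$. It is free outside its fixed set
$$F=\big(S^m\times (S^1\setminus\{b\})\big)\cup\big(\mathring D^{m+1}\times S^0\big)\cong S^{m+1},$$
whose normal bundle is equivariantly trivial. We take the chart $(Q\setminus F,h)$ and a thin $h$-invariant neighborhood $F\times \mathring D^m$ with the Hopf action on $F$.

In both cases the actions commute and have independent generators wherever they overlap.
\end{Example}

\section{Distinguished neighborhoods of framed spheres}\label{sec:nbhd}

In this section $N^n$ is $r$-colored with $r\le m-1$. We fix a finite disjoint union $S\subset N$ of embedded $m$-spheres, with a normal framing $e_1,\dots,e_{m+1}$.

\subsection{Position with respect to the orbits}

We use Gromov's theorem on directed embeddings \cite[Theorem 4.5.1]{EM}. Let $V$ be an open $k$-manifold embedded in $N$, $k<n$, and let $A$ be an open subset of the Grassmann bundle of $k$-planes in $TN$. If the field of tangent planes of $V$ can be deformed into $A$ keeping the base points fixed, then the embedding is isotopic to one with all its tangent planes in $A$.

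\begin{Lemma}\label{directed}
After an isotopy of the framed submanifold $S$, at each $a\in S$ the vectors $e_1,e_2$ and $K_i$, $i\in I(a)$, are linearly independent modulo $T_aS$.
\end{Lemma}

\begin{proof}
Let $A$ consist of the $(m+2)$-planes in $T_qN$, $q\in N$, that meet the span of the $K_i(q)$, $i\in I(q)$, only at zero. This set is open because the $N_i$ are closed.

Extend each $K_i|_{S\cap N_i}$ to a section $k_i$ of $TN|_S$. The values prescribed at any one point are independent. Among their completions to $r$ vectors, the dependent ones have codimension at least $n-r+1>m$. So for generic extensions, $k_1,\dots,k_r$ are everywhere independent.

The space of $r$-frames in $\R^n$ is $(n-r-1)$-connected, and $n-r-1>m$. Hence the frame fields $(e_3,\dots,e_{r+2})$ and $(k_1,\dots,k_r)$ are homotopic. Cover the homotopy by a path of automorphisms of $TN|_S$ starting at the identity. This path takes the plane field $TS\oplus\langle e_1,e_2\rangle$ into $A$. Now apply Gromov's theorem to a thin copy of $S\times\R^2$ tangent to this plane field, and carry the framing along the isotopy.
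\end{proof}

A {\it double pair} is a pair of distinct points $a_1,a_2\in S$ with $a_2\in T^{I(a_1)}a_1$. Note that $I(a_1)=I(a_2)$.

\begin{Lemma}\label{double}
After a further small isotopy we also have:
\begin{itemize}
\item[\rm(i)] For each $a\in S$, the restriction of $w_{I(a)}$ to $S$ is a submersion at $a$.
\item[\rm(ii)] There are finitely many double pairs, and they are disjoint.
\item[\rm(iii)] Let $a_1,a_2$ be a double pair, $I=I(a_1)$ and $c=m+1-|I|\ge2$. Near their orbit there are coordinates
$$(t,w,u,v)\in T^I\times\R^{|I|-1}\times\R^c\times\R^c,\qquad w=w_I,$$
in which $T^I$ acts on the first factor. Near $a_1$ we have $S=\{t=t_1(w),\,v=0\}$ and $dv_\alpha(e_\beta)=\delta_{\alpha\beta}$ for $\alpha,\beta\in\{1,2\}$. Near $a_2$ we have $S=\{t=t_2(w),\,u=0\}$ and $du_\alpha(e_\beta)=\delta_{\alpha\beta}$.
\end{itemize}
\end{Lemma}

\begin{proof}
The conclusion of Lemma \ref{directed} is an open condition. Let $H_I$ be the submanifold $\{w_I=0\}$ of $\bigcap_{i\in I}U_i^{\delta_0}$. Making $S$ transverse to all the $H_I$ gives (i). By multijet transversality we may also assume that pairs and triples of distinct points of $S$ are transverse to the submanifolds
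$$\Gamma_{J,I}=\{(q,tq):q\in H_I,\ t\in T^J\}\quad(J\subset I),$$
$$\Gamma'_I=\{(q,tq,t'q):q\in H_I,\ t,t'\in T^I\}.$$
Their codimensions in $N^2$ and $N^3$ are $2m+|I|-|J|$ and $4m+1-|I|>3m$. So pairs meet $\Gamma_{I,I}$ in isolated points and miss $\Gamma_{J,I}$ for $J\ne I$, and triples miss $\Gamma_I'$. It follows that the double pairs are isolated and disjoint.

They do not accumulate at a diagonal point $(a,a)$, because $T^{I(a)}$ acts freely and $(t,a')\mapsto ta'$ is an immersion at $(1,a)$. Any other limit of double pairs is a double pair. This proves (ii).

For (iii), the two branches of $S$ project to submanifolds of codimension $c$ in the quotient by $T^I$. The vectors $e_1,e_2$ project to independent normal vectors. Choose defining submersions $v$ and $u$ for these submanifolds, with the stated values on $e_1,e_2$. Transversality to $H_I$ and $\Gamma_{I,I}$ says that $(w,u,v)$ are coordinates on the quotient. In a trivialization of the $T^I$-bundle the branches are graphs $t=\tau_1(w,u)$ and $t=\tau_2(w,v)$. Replace $t$ by $t\,\tau_1(w,u)^{-1}\tau_2(w,v)^{-1}$.
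\end{proof}

\subsection{The tubular neighborhood}

\begin{Proposition}\label{tube}
There is a tubular neighborhood $S\times D^{m-1}\times D^2$ of $S$, with coordinates $(a,z,y)$, that induces the given framing up to homotopy and satisfies:
\begin{itemize}
\item[\rm(1)] Near each $a\in S$, the fields $K_i$, $i\in I(a)$, annihilate $y$ and commute with $\partial/\partial y_1$ and $\partial/\partial y_2$, and $w_{I(a)}$ does not depend on $y$.
\item[\rm(2)] Near the first point $a_1$ of a double pair, $y_\alpha=v_\alpha$ and $\partial/\partial y_\alpha=\partial/\partial v_\alpha$ for $\alpha=1,2$, and translations in $u$ preserve $(z,y)$. The same holds near $a_2$ with $u$ and $v$ exchanged.
\end{itemize}
\end{Proposition}

We call such a neighborhood {\it distinguished}.

\begin{proof}
Say that a function or vector field defined near $S$ is {\it basic} if, for each $i$, its Lie derivative along $K_i$ vanishes near $S\cap N_i$.

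Around $a\in S$ take a flow box for the $K_i$, $i\in I(a)$, that misses the $N_j$ with $j\notin I(a)$. By Lemma \ref{directed} we may assume that in this box $S$ is a graph over a submanifold of the local orbit space. A bump function on the local orbit space then defines a basic function near $S$. So there are basic partitions of unity near $S$ subordinate to such boxes. We use partitions in which only one function is non-zero near each point of a double pair.

In each box, Lemma \ref{directed} gives two invariant functions $g_1,g_2$ that vanish on $S$ and satisfy $dg_\alpha(e_\beta)=\delta_{\alpha\beta}$ along $S$. At $a_1$ we take $v_1,v_2$, and at $a_2$ we take $u_1,u_2$. Patching gives a basic map $g=(g_1,g_2)$ with the same properties.

By Lemma \ref{double}(i), $(g,w_{I(a)})$ is an invariant submersion near $a$. So near $a$ there are invariant fields $Y_1,Y_2$ with $Y_\beta g_\alpha=\delta_{\alpha\beta}$ and $Y_\beta w_{I(a)}=0$. At double pairs we take the coordinate fields. Patching again gives basic fields with $Y_\beta g_\alpha=\delta_{\alpha\beta}$, and with $Y_\beta(x_i-x_j)=0$ near $S\cap N_i\cap N_j$.

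The normal bundle of $S$ in $V=g^{-1}(0)$ is the quotient of its normal bundle in $N$ by $\langle e_1,e_2\rangle$, so it is framed by $e_3,\dots,e_{m+1}$. Choose tubular coordinates $(a,z)$ in $V$ that induce this framing up to homotopy. Near $a_1$ we may prescribe $a=(w,u)$ and $z=(t-t_1(w),v_3,\dots,v_c)$, up to the sign of one coordinate, and similarly near $a_2$.

Let $(a,z,y)$ be the image of $(a,z)\in V$ under the time one map of $y_1Y_1+y_2Y_2$. Then $g=y$, and (1) and (2) follow from the construction. The framing is the required one because $Y_\beta\equiv e_\beta$ modulo $TV$.
\end{proof}

\section{The surgery theorem}\label{sec:surgery}

\begin{Theorem}[Surgery Theorem]\label{surgery}
Let $N^{2m+1}$ be $r$-colored with $r\le m-1$. Every manifold obtained from $N$ by surgery on finitely many disjoint framed $m$-spheres has a polarized $\T$-structure.
\end{Theorem}

\begin{proof}
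Put the union $S$ of the spheres in the position of Section \ref{sec:nbhd} and take a distinguished neighborhood. Let $\sigma_\theta$ be the rotation of the coordinate $y$. For $k=1,\dots,4$ consider the solid tori
$$R_k=\{(z,y):|z|^2+(|y|-5\ve)^2<k^2\ve^2\},$$
on which $\sigma$ acts freely. Our aim is a polarized $\T$-structure on $N$ in which $\sigma$ is the only action on $S\times R_1$.

Order each double pair. Let $S_1$ and $S_2$ be unions of small open discs in $S$, around the first and the second points respectively, with $\overline S_1\cap \overline S_2=\emptyset$. Choose an open set $S_0$ with $S=S_0\cup S_1\cup S_2$ whose closure contains no point of a double pair. After these choices we take $\delta$ and $\ve$ small. By Proposition \ref{tube}(1) and the compactness of $S$, the sets $I_\delta$ and $I_{2\delta}$ are constant along the $\sigma$-orbits in $S\times R_4$, and $K_iy=0$ on $(S\times R_4)\cap U_i^{2\delta}$.

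\begin{Claim}\label{dichotomy}
Let $q,q'\in S\times R_4$ and $q'=tq$ with $t\in T^{I_{2\delta}(q)}$. Then one of the following holds:
\begin{itemize}
\item[\rm(a)] $q$ is close to $q'$, and $t\sigma_\theta q=\sigma_\theta q'$ for all $\theta$;
\item[\rm(b)] $q$ and $q'$ are close to the two points of a double pair.
\end{itemize}
Here ``close'' means within any prescribed distance, once $\delta$ and $\ve$ are small enough.
\end{Claim}

Indeed, take a sequence of such triples $(q,q',t)$ with $\delta,\ve\to0$. A subsequence converges to $(a,a',t_0)$, where $a,a'\in S$, $a'=t_0a$ and $t_0\in T^{I(a)}$. If $a\ne a'$ we are eventually in case (b). If $a=a'$ then $t_0=1$. So $t$ acts by a short flow of the $K_i$, $i\in I(a)$, and (a) follows from Proposition \ref{tube}(1). This proves the claim.

\medskip
\noindent{\bf Step 1. New charts.} For $\nu=0,1,2$ let $O_\nu=\sat_{2\delta}(S_\nu\times R_4)$, and define
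$$\sigma^\nu_\theta(tq)=t\,\sigma_\theta q,\qquad q\in S_\nu\times R_4,\quad t\in T^{I_{2\delta}(q)}.$$
Case (b) cannot occur for two points of $S_\nu\times R_4$, so this is well defined. Near each orbit it is conjugate to $\sigma$ by a fixed $t$. Hence $\sigma^\nu$ is a smooth free circle action on $O_\nu$. The set $O_\nu\cap U_i^\delta$ is invariant under $\sigma^\nu$ and $\rho_i$, and they commute there. The generator of $\sigma^\nu$ at a point $p$ is independent of the $K_i$, $i\in I_\delta(p)$, since $\sigma$ moves $y$ and the $K_i$ do not.

Let $p\in O_\mu\cap O_\nu$ with $\mu<\nu$. Write $p=tq=t'q'$ with $q\in S_\mu\times R_4$ and $q'\in S_\nu\times R_4$. If $\mu=0$, then $q,q'$ are in case (a). So $O_0\cap O_\nu$ is invariant under both actions, and they agree on it.

If $(\mu,\nu)=(1,2)$, then $q,q'$ are in case (b), and we use the coordinates of Lemma \ref{double}(iii). By Proposition \ref{tube}(2), $\sigma^1$ rotates $(v_1,v_2)$ and $\sigma^2$ rotates $(u_1,u_2)$. Thus $\sigma^2_\theta p$ is obtained from $p$ by a small translation in $u$. This translation commutes with $t$, preserves $I_{2\delta}$ and keeps $q$ in $S_1\times R_4$. Hence $\sigma^2_\theta p\in O_1$, and likewise $\sigma^1_\theta p\in O_2$. The coordinates show that $\sigma^1$ and $\sigma^2$ commute, and that their generators and the $K_i$ are independent. In particular $O_0\cap O_1\cap O_2=\emptyset$.

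Therefore the $U_i^\delta$ and the $O_\nu$ together form a polarized $\T$-structure.

\medskip
\noindent{\bf Step 2. Removing the old circles.} The set $\sat_\delta(S\times R_3)$ is invariant. This is clear for the $\rho_i$. Let $p=tq$ be one of its points, with $q\in S\times R_3$ and $t\in T^{I_\delta(q)}$, and suppose that $p\in O_\nu$. Apply Claim \ref{dichotomy} to $q$ and a point of $S_\nu\times R_4$ representing $p$. In case (a) we get $\sigma^\nu_\theta p=t\sigma_\theta q$. In case (b), $\sigma_\theta^\nu$ moves $p$ by a translation that commutes with $t$ and preserves $I_\delta(q)$ and the coordinates $(z,y)$ of $q$. In both cases $\sigma^\nu_\theta p$ stays in the set.

So the closure $Z$ of $\sat_\delta(S\times R_3)$ is invariant. By compactness,
$$Z\subset\sat_{2\delta}(S\times\overline R_3)\subset O_0\cup O_1\cup O_2 .$$
By Remark \ref{delete} we may delete $Z$ from all the $U_i^\delta$.

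\medskip
\noindent{\bf Step 3. Separating the branches.} The closed sets $\Delta_\nu=\overline S_\nu\times\overline R_2$, $\nu=1,2$, are disjoint and lie in $Z$. They are invariant by the argument of Step 2. Delete $\Delta_1$ from $O_2$ and $\Delta_2$ from $O_1$. The charts still cover $N$, since $\Delta_\nu\subset O_0\cup O_\nu$.

A point of $S\times R_2$ that belonged to $O_\nu$ through case (b) has now been deleted from $O_\nu$. Hence every action that remains on $S\times R_2$ agrees with $\sigma$. We add the chart $(S\times R_2,\sigma)$ and delete $S\times\overline R_1$ from all the $O_\nu$. Then $S\times R_1$ meets no chart but the new one.

\medskip
Finally, let $b$ be a point of the core of $R_1$. The submanifold $S\times\{b\}$, with the product framing, is isotopic to the framed submanifold $S$. So the surgery consists in replacing each component $S^m\times R_1$ of $S\times R_1$ by the manifold $Q$ of Example \ref{model}. We delete the inner tubes $\{|\zeta|\le1/2\}$ from the chart $S\times R_2$ and add the further charts of that example.
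\end{proof}

\section{Basins of crossing centers}\label{sec:basins}

\begin{Definition}[Admissible filling]
An {\it admissible filling} of a closed connected manifold $M^{2m+1}$ consists of a compact manifold $W$ with $\partial W=M$, a map $f\colon W\to X$ to a finite connected complex, a real vector bundle $\tau$ over $X$ and a complex vector bundle $\xi$ of rank $m-1$ over $W$. We require that $f|_M$ be $m$-connected, that $\xi|_M$ be trivial, and that
$$TW\cong_s f^*\tau\oplus\xi .$$
\end{Definition}

We fix such a filling and put $r=m-1$. We shall change it in the interior, keeping $M$, $X$, $\tau$ and $f|_M$.

\subsection{Construction of the centers}

\begin{Lemma}\label{split}
We may assume that $\xi=L_1\oplus\dots\oplus L_r$, where the $L_i$ are complex line bundles that are trivial over $M$.
\end{Lemma}

\begin{proof}
Suppose that $\xi=L_1\oplus\dots\oplus L_j\oplus\xi'$, with all summands trivial over $M$ and $\operatorname{rank}\xi'\ge2$. Take a section $s$ of $\xi'$ that is transverse to zero and belongs to a trivialization over $M$. On the projective bundle $P(\xi')$ let $\ell$ be the tautological line and let $\beta=\xi'/\ell$; we omit pull-backs from the notation.

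The section of $\beta$ induced by $s$ is transverse to zero: where $s\ne0$ vary the line, and where $s=0$ vary the base point. Its zero set $W'$ is the blow-up of $W$ along $s^{-1}(0)$, and $\partial W'=M$. On $W'$ we have
$$TW'\oplus\beta\cong TW\oplus\operatorname{Hom}(\ell,\beta),\qquad \xi'\cong\ell\oplus\beta .$$
Hence $TW'\cong_s f^*\tau\oplus L_1\oplus\dots\oplus L_j\oplus\ell\oplus\operatorname{Hom}(\ell,\beta)$. The last two summands are trivial over $M$, and their ranks add up to that of $\xi'$. We conclude by induction.
\end{proof}

Choose sections $s_i$ of the $L_i$, nowhere zero on $M$, such that each $s_I=(s_i)_{i\in I}$ is transverse to zero. The zero sets of the $s_i$ are our centers. For $I\neq\emptyset$ put
$$D_I=\{b\in W: s_i(b)=0\iff i\in I\},\qquad c_I=m+1-|I|\ge2 .$$
The stratum $D_I$ is the interior of a compact manifold with corners, of dimension $2c_I$. Its normal bundle is $\bigoplus_{i\in I}L_i$, and the other $L_j$ are trivial on it. So $TD_I\cong_s f^*\tau$. Let $g_I\colon D_I\to X\times BT^I$ be given by $f$ and by classifying maps of the $L_i$, $i\in I$.

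We recall surgery below the middle dimension \cite[Theorem 1.2]{Wa1}. Suppose that a compact $2c$-manifold, $c\ge2$, is mapped to a connected complex with finite skeleta, and that its stable tangent bundle is pulled back from this complex. Then finitely many surgeries on interior spheres of dimension less than $c$, compatible with the map and the bundle, make the map $c$-connected.

\begin{Lemma}[Fiberwise surgery]\label{fiberwise}
We may assume that each $g_I$ is $c_I$-connected.
\end{Lemma}

\begin{proof}
We treat the sets $I$ in order of decreasing size. It suffices to realize each required surgery on $D_I$ by a change of $W$ that affects only the strata $D_J$ with $J\subset I$. If $D_I$ is empty, we first add to $W$ a disjoint copy of the unit sphere of $\R^{2c_I+1}\oplus\C^I$. On it we take $f$ constant, trivial line bundles, $s_i=z_i$ for $i\in I$ and $s_j=1$ for $j\notin I$.

An element of $\pi_{k+1}(g_I)$, $k<c_I$, is represented by an embedded sphere $S^k\subset D_I$ together with a null-homotopy of $f$ and trivializations of the $L_i$, $i\in I$, along it. The normal bundle of $S^k$ in $D_I$ is stably trivial of rank $l=2c_I-k>k$, hence trivial. So $S^k$ has a neighborhood $S^k\times D(\R^l\oplus\C^I)$ in $W$ on which $s_i=z_i$ for $i\in I$, and on which $s_j$ trivializes $L_j$ for $j\notin I$.

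Replace this neighborhood by $D^{k+1}\times S(\R^l\oplus\C^I)$. Extend $f$ and the line bundles by means of the null-homotopy and the trivializations. Extend the sections by the same formulas $s_i=z_i$ and $s_j=1$, which preserves transversality. The obstruction to extending the stable isomorphism $TW\cong_s f^*\tau\oplus\xi$ over the trace lies in $\pi_k(O)$. We cancel it by changing the framing of the factor $\R^l$, since $\pi_k(O(l))\to\pi_k(O)$ is onto. The effect on $D_I$ is the required surgery.
\end{proof}

\subsection{Topology of the boundary of the basin}

The next construction is a smoothed version of the real oriented blow-up of the centers. One may think of $C$ as the complement of their common basin.

\begin{Proposition}\label{basin}
There is a cobordism $C$ from an $r$-colored manifold $N$ to $M$, and a map $F\colon C\to X$ extending $f|_M$, such that $TC\cong_sF^*\tau$ and $F|_N$ is $m$-connected.
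\end{Proposition}

\begin{proof}
Choose hermitian metrics. Let $\pi\colon P\to W$ be the principal $T^r$-bundle of tuples $p=(\lambda_1,\dots,\lambda_r)$ of unit vectors $\lambda_i\in L_i$. Define $\hat s_i\colon P\to\C$ by $s_i(\pi p)=\hat s_i(p)\lambda_i$. Let $\psi\colon\R\to[0,\infty)$ be smooth and unbounded, with $\psi=0$ on $(-\infty,1]$ and $\psi'>0$ on $(1,\infty)$. Put
$$C=\Big\{(p,x)\in P\times\R^r:\ \hat s_i(p)=\psi(x_i)\text{ for all }i,\ \ \sum x_i\ge0\Big\},$$
and let $N\subset C$ be given by $\sum x_i=0$. These sets are compact.

The equations are regular. At a solution let $I=\{i:x_i\le1\}$. The differential of $\hat s_I$ is onto $\C^I$. For $j\notin I$, rotating $\lambda_j$ and varying $x_j$ give the two real directions of the $j$-th equation, without affecting the others. On $N$ some $x_i$ is at most $0$, and it can be used to keep $\sum x_i$ fixed.

Over a point of $M$ there is exactly one solution, and it has all $x_i>1$. So $C$ is a manifold with boundary $N\sqcup M$. Let $F(p,x)=f(\pi p)$. The bundles $\pi^*L_i$ are trivial, so $TC\cong_s \pi^*TW\cong_s F^*\tau$.

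On $G_i=N\cap\{x_i<1\}$ we have $\hat s_i=0$, so rotation of $\lambda_i$ defines a circle action $\rho_i$ there. These actions preserve $x$, commute and are jointly free. On $G_I=\bigcap_{i\in I}G_i$ the fields $\partial/\partial x_i-\partial/\partial x_j$, $i,j\in I$, are tangent to $N$, so $w_I$ is a submersion. Since $\min x_j\le0$, we have $U_i^1\subset G_i$. Thus $N$ is $r$-colored with $\delta_0=1$.

It remains to prove that $F|_N$ is $m$-connected. The set $G_I$ projects to the manifold with corners
$$A_I=\{p\in P:\ \hat s_I(p)=0,\ \ \hat s_j(p)\in[0,\infty)\text{ for }j\notin I\}.$$
The fibers are convex subsets of $\R^r$. There is a continuous section: for $j\notin I$ let $x_j\ge1$ solve $\psi(x_j)=\hat s_j(p)$, and give the $x_i$, $i\in I$, the common value that makes the sum zero. So $G_I\to A_I$ is a homotopy equivalence.

The interior of $A_I$ is the principal $T^I$-bundle over $D_I$ defined by the $L_i$, $i\in I$. Its map to $X$ has the same homotopy fibers as $g_I$. By Lemma \ref{fiberwise}, the homotopy fiber of $F|_{G_I}$ is $(m-|I|)$-connected.

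Thus the homotopy fiber of $F|_N$ is covered by $r$ open sets, any $j$ of which have an $(m-j)$-connected intersection. Such a space is $(m-1)$-connected (cf.\ \cite{Bj}). This follows by induction on the number of sets, because the union of two $k$-connected open sets with $(k-1)$-connected intersection is $k$-connected.
\end{proof}

\subsection{Crossing the saddles}

The following lemma is standard in modified surgery (cf.\ \cite{Kr,BCS}).

\begin{Lemma}\label{handles}
Let $C^{2m+2}$ be a connected cobordism between closed manifolds $N$ and $M$, and suppose that both inclusions are $m$-connected. Then $M$ is obtained from $N$ by surgery on disjoint framed $m$-spheres.
\end{Lemma}

\begin{proof}
Both inclusions are isomorphisms on $\pi_1$. We use handle trading \cite{Wa2}: if the inclusion of one end is $k$-connected and $k\le\dim C-4$, then the handles of index $i\le k$ based on that end can be replaced successively by handles of index $i+2$. Apply this first to $N$ with $k=m$, and then to $M$ with $k=m-1$. Now $C$ is built on $M$ with handles of index $m$ and $m+1$ only.

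Since $H_m(C,M;\Z[\pi_1])=0$, each $m$-handle is the algebraic boundary of a combination of $(m+1)$-handles. For each $m$-handle, take an interior connected sum with $S^{m+1}\times S^{m+1}$. This adds two $(m+1)$-handles with zero algebraic boundary. Slide one of them over the above combination. It then cancels the $m$-handle by the Whitney trick, as in the proof of the $s$-cobordism theorem. Only handles of index $m+1$ remain, and they have the same index when seen from $N$.
\end{proof}

We collect the results of this section in a criterion.

\begin{Theorem}\label{criterion}
A closed manifold of dimension $2m+1\ge5$ with an admissible filling has a polarized $\T$-structure.
\end{Theorem}

\begin{proof}
Take $C$, $N$ and $F$ from Proposition \ref{basin}. By surgery below the middle dimension in the interior of $C$, make $F$ $(m+1)$-connected. As $F|_N$ and $F|_M$ are $m$-connected, so are the inclusions of $N$ and $M$ in $C$. Now apply Lemma \ref{handles} and Theorem \ref{surgery}.
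\end{proof}

\section{Fillings of framed manifolds}\label{sec:framed}

Let $\mathbb S$ be the sphere spectrum, so that $\pi_n^s=\pi_n(\mathbb S)$ is the framed bordism group. The group $\pi_{n+1}(MU/\mathbb S)$ is the bordism group of stably complex manifolds with framed boundary. Since $n$ is odd, $\pi_n(MU)=0$, so each $\kappa\in\pi_n^s$ is the boundary of some $\omega\in\pi_{n+1}(MU/\mathbb S)$. We write $\alpha$ for the $KO$-valued index of a spin manifold; in odd dimensions it vanishes unless $n\equiv1\pmod 8$, where it takes values in $\Z/2$. We need four known facts.

\begin{itemize}
\item[(F1)] Up to sign, the Todd genus of $\omega$ modulo $\Z$ is the Adams invariant $e_\C(\kappa)$. If it is an integer, then $\omega$ has the Chern numbers of a closed stably complex manifold \cite[\S\S15--16]{CF}.
\item[(F2)] For $n\equiv3\pmod4$, the homomorphism $e_\C$ takes all its values on the image of the $J$-homomorphism \cite{Ad}.
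\item[(F3)] A closed framed manifold of positive dimension with $\alpha=0$ is a spin boundary \cite{ABP}.
\item[(F4)] For each $k\ge1$ there is a closed, $(4k-1)$-connected, almost parallelizable $8k$-manifold with odd $\hat A$-genus. This follows from \cite{MK} and the order of the image of $J$ \cite{Qu}.
\end{itemize}

\subsection{Vanishing $\alpha$-invariant}

\begin{Proposition}\label{alpha0}
Let $M^n$ be a closed framed manifold with $\alpha(M)=0$. Then $M=\partial W$ with $TW\cong_s\xi$, where $\xi$ is a complex bundle of rank $m-1$ that is trivial over $M$.
\end{Proposition}

\begin{proof}
Let $\kappa=[M]$. We first arrange that $e_\C(\kappa)=0$. If $n\equiv3\pmod 4$, we change the framing on a disc and use (F2). If $n\equiv1\pmod4$, we glue a representative of $\omega$ to a spin null-bordism of $M$, which exists by (F3). The result is a closed spin$^c$ manifold. Its index is the Todd genus of $\omega$, because the $\hat A$-class of the spin part has no term of degree $n+1$. So this genus is an integer.

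By (F1) we may now subtract a closed manifold from $\omega$, and assume that its image in $H_{2m+2}(MU/\mathbb S;\Z)$ is zero. Regard $MU$ as the Thom spectrum of the inverse of the universal bundle over $BU$, so that maps to $BU$ classify stable tangent bundles. Its skeleta are the Thom spectra over the skeleta of $BU$, and all cells have even dimension. Therefore $\omega$ comes from the $2m$-skeleton of $MU/\mathbb S$.

The obstruction to pushing $\omega$ into the $(2m-2)$-skeleton lies in the term $E^\infty_{2m,2}$ of the Atiyah-Hirzebruch spectral sequence $H_p(MU/\mathbb S;\pi^s_q)\Rightarrow\pi_{p+q}(MU/\mathbb S)$. Since $2m-2>0$, the term $E^3_{2m,2}$ is the homology of
$$H_{2m+2}(MU;\pi_1^s)\longrightarrow H_{2m}(MU;\pi_2^s)\longrightarrow H_{2m-2}(MU;\pi_3^s).$$
Both maps are the dual $\partial$ of $Sq^2$ followed by multiplication by the Hopf class $\eta$. Here $\pi_1^s=\{0,\eta\}$, $\pi_2^s=\{0,\eta^2\}$ and $\eta^3\ne0$. So $E^3_{2m,2}$ is the homology of $\partial$ on $H_*(MU;\Z/2)$ in degree $2m$.

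As $Sq^1$ acts trivially, $\partial$ is a derivation. There is a class $b$ of degree two with $\partial b=1$, since $Sq^2$ of the Thom class is non-zero. Hence every cycle $a$ equals $\partial(ba)$, and $E^3_{2m,2}=0$.

Thus $\kappa$ is zero in the $(2m-2)$-skeleton of $MU$. By the Pontryagin-Thom construction, $M$ bounds a manifold $W$ whose stable tangent bundle is classified by a map to the $(2m-2)$-skeleton of $BU$, constant on $M$. For the Schubert cell structure this skeleton lies in $BU(m-1)$.
\end{proof}

\subsection{Non-vanishing $\alpha$-invariant}

Here a single example is enough. We use the construction of Milnor \cite{Mi}, keeping track of the filling.

\begin{Lemma}\label{alpha1}
Let $m=4k$. There is a homotopy sphere $\Sigma^{2m+1}$ with $\alpha(\Sigma)\neq0$ that has an admissible filling with $X=S^{2m}$.
\end{Lemma}

\begin{proof}
Let $B^{2m}$ be as in (F4). Then $TB\cong_sf^*\tau$ for a map $f\colon B\to S^{2m}$ of degree one and a bundle $\tau$ over $S^{2m}$. Together with the invariant framing of the circle, this gives a stable isomorphism $T(S^1\times B)\cong_sf^*\tau$. The induced spin structure has $\alpha=\hat A(B)\bmod2$, which is non-zero.

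A surgery on $S^1\times\{\mathrm{pt}\}$, compatible with $f$ and this isomorphism, gives an $(m-1)$-connected manifold. The complement of an open disc in it has the homotopy type of a complex of dimension at most $m+1<2m$. So we may take $f$ constant on this complement, and there the isomorphism is a framing. By \cite[Theorem 6.6]{KM}, a framed manifold of odd dimension at least five bounded by a sphere can be made contractible by framed surgeries. We obtain a cobordism $C$ from $S^1\times B$ to a homotopy sphere $\Sigma$, over which $f$ and the isomorphism extend. It is a spin cobordism, so $\alpha(\Sigma)\ne0$.

Let $W=(D^2\times B)\cup C$. Along $\partial D^2$, trivialize the complex line bundle $TD^2$ by the outward normal; this induces the invariant framing of the circle. Use this trivialization to extend $TD^2$ to a line bundle $L$ on $W$ that is trivial over $C$. The stable isomorphisms on the two parts match and give $TW\cong_sf^*\tau\oplus L$. Take $\xi=L\oplus\C^{m-2}$. The map $f|_\Sigma$ is $m$-connected because $\Sigma$ and $S^{2m}$ are.
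\end{proof}

\section{A vanishing theorem for the minimal volume}

We can now prove the main result.

\begin{Theorem}\label{main}
Each of the following closed connected manifolds has a polarized $\T$-structure, and hence zero minimal volume:
\begin{itemize}
\item[\rm(i)] every homotopy sphere of odd dimension, and every $(m-1)$-connected stably parallelizable manifold of dimension $2m+1\ge5$;
\item[\rm(ii)] every simply connected $5$-manifold;
\item[\rm(iii)] the boundary of every compact connected manifold of dimension $2m+2\ge6$ that has a handle decomposition with handles of index at most $m+1$.
\end{itemize}
\end{Theorem}

Part (iii) applies to every Stein fillable manifold of dimension at least five. By \cite[Theorem 1.3]{BCS}, every closed simply connected $7$-manifold with torsion free $\pi_2$ is Stein fillable, so all these manifolds have zero minimal volume. The dimension bound in (iii) is sharp: a closed orientable hyperbolic $3$-manifold bounds a $4$-manifold with handles of index at most two, and its minimal volume is positive \cite{Gr}.

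\begin{proof}
The minimal volume vanishes by Theorem \ref{CG} once we have the structure, and by Theorem \ref{criterion} an admissible filling provides one.

(i) In dimensions $1$ and $3$ homotopy spheres are standard and have free circle actions. All homotopy spheres are stably parallelizable \cite[Theorem 3.1]{KM}. So let $M^{2m+1}$ be framed and $(m-1)$-connected, with $m\ge2$. If $\alpha(M)=0$, then Proposition \ref{alpha0} gives an admissible filling with $X$ a point.

Otherwise $m=4k$, and we take $\Sigma$ from Lemma \ref{alpha1}. Proposition \ref{alpha0} applies to $M\#(-\Sigma)$. Form the boundary connected sum of the two fillings, with $f$ constant on the filling of $M\#(-\Sigma)$. Its boundary is $M\#(-\Sigma)\#\Sigma\cong M$. It is admissible, because every map $M\to S^{2m}$ is $m$-connected.

(ii) The spin case is contained in \cite[Theorem C]{PP1}. If $M$ is not an oriented boundary, then by Barden's classification \cite{Ba} it is the connected sum of $SU(3)/SO(3)$ and a spin manifold, and the same theorem applies.

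In the remaining case $M$ is not spin and $M=\partial W$ with $W$ oriented. Let $f\colon W\to X$ be a stable Gauss map to a large oriented Grassmannian, let $\tau$ be the tautological bundle and let $\xi$ be trivial. The space $X$ is simply connected, and $\pi_2(M)\to\pi_2(X)=\Z/2$ is evaluation of $w_2(M)$, so it is onto. Thus $f|_M$ is $2$-connected and the filling is admissible.

(iii) Let $M=\partial W$. Take $X=W$, $f$ the identity, $\tau=TW$ and $\xi$ trivial. The manifold $W$ is built on $M$ with handles of index at least $m+1$, so $f|_M$ is $m$-connected.
\end{proof}

\end{document}
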